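\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\llrr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Higher homotopy operations determine homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
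We show that a map of $\Pi$-algebras $\pi_*X\to\pi_*Y$ is induced by a map of spaces if and only if it preserves the vanishing of all higher homotopy operations, each taken with its full indeterminacy. The operations indexed by finite lattices determine the homotopy type of a simply connected finite complex, while those of bounded order do not. Dually, higher cohomology operations determine $p$-complete homotopy types.
\end{abstract}
\maketitle

\section*{Introduction}

Ever since Toda used his brackets to compute homotopy groups of spheres in \cite{T}, it has been part of the folklore that the homotopy groups of a space, together with all primary and higher order operations on them, determine its homotopy type. The primary operations make $\pi_*X$ into a $\Pi$-algebra. The higher ones were defined in general by Blanc and Markl in \cite{BM}, as obstructions to rectifying homotopy commutative diagrams. They were related in \cite{BJT1} to the cohomological obstructions of Dwyer, Kan, and Smith \cite{DKS}.

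One form of the folklore statement was proved by Blanc in \cite{B1,B2}, and refined by Blanc, Johnson, and Turner in \cite{BJT2} and \cite[Theorem C]{BJT3}; see \cite{BS} for the dual. There one first resolves $X$ by a strict diagram of wedges of spheres. An isomorphism $\pi_*X\cong\pi_*Y$ is then realizable if and only if the obstructions to augmenting \emph{this} diagram to $Y$ vanish coherently. The strict diagram, whose homotopy colimit is $X$, is thus part of the input.

A Toda bracket, on the other hand, depends on homotopy classes alone, and it vanishes when \emph{some} choice of homotopies gives the value zero. This includes the homotopies between maps of spheres. If a general operation is understood in this way, its vanishing in $Y$ only yields a map to $Y$ from an unknown rectification of the diagram of spheres, whose homotopy colimit need not resemble $X$. To our knowledge it has remained open whether the operations, with this full indeterminacy, still determine the homotopy type. We show that they do.

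Say that a map of $\Pi$-algebras $\varphi:\pi_*X\to\pi_*Y$ \emph{preserves} an operation if, whenever the operation vanishes on a family $x$ of elements of $\pi_*X$, it also vanishes on $\varphi(x)$ (Definition \ref{dop}). No compatibility between different operations, or between the choices made for $X$ and for $Y$, is required.

\begin{thma}
Let $X$ and $Y$ be any connected pointed CW complexes. A map of $\Pi$-algebras $\pi_*X\to\pi_*Y$ is induced by a map $X\to Y$ if and only if it preserves all higher homotopy operations.
\end{thma}

Here the indexing diagrams may be infinite. The operations of \cite{BM,BJT1} are indexed by finite lattices, and we determine exactly what these detect. Call a connected space $X$ \emph{of finite type} if $\pi_kX$ is finitely generated for $k\geq2$ and $K(\pi_1X,1)$ has a model with finite skeleta. This includes all finite complexes which are nilpotent or have finite fundamental group.

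\begin{thmb}
Let $X$ and $Y$ be of finite type. An isomorphism of $\Pi$-algebras $\varphi:\pi_*X\to\pi_*Y$ preserves all finite higher homotopy operations if and only if, for each $n$, it is induced in degrees $\leq n$ by an equivalence of Postnikov sections $P_nX\simeq P_nY$. If this holds and $X$ and $Y$ are finite complexes, then $X\simeq Y$.
\end{thmb}

Operations of bounded order do not suffice, even for simply connected closed manifolds, and neither do long Toda brackets (Proposition \ref{porder} and Remark \ref{rtoda}). There is also a dual result, for the operations of Definition \ref{dcoh}:

\begin{thmc}
Let $X$ and $Y$ be nilpotent spaces of finite type, and $p$ a prime. A map of unstable algebras $H^*(Y;\Fp)\to H^*(X;\Fp)$ is induced by a map $X\to Y^\wedge_p$ if and only if it preserves all finite higher cohomology operations. In particular, these operations determine the $p$-completion.
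\end{thmc}

\begin{remark}
The method is to enlarge a given diagram until its indeterminacy does no harm. A diagram of wedges of circles has only one rectification, and, as in Kan's theory \cite{K}, every connected space can be assembled from such a diagram. This gives a map $X\to Y$ which agrees with $\varphi$ on each class up to an unknown integer factor, possibly zero. We control these integers by adjoining Whitehead products and Toda brackets of large order. The use of a non-trivial bracket to force rigidity is familiar from Schwede's work \cite{Sc}. Finite diagrams give us only congruences, so Theorem B needs an additional arithmetic argument, in the spirit of Maruyama \cite{Mar} and M{\o}ller \cite{Mo}. Theorem C may be compared with Mandell's theorem \cite{Man}, which recovers the $p$-completion from the cochains.
\end{remark}

\begin{subsec}\textbf{Notation.}
Spaces and maps are pointed. We write $\Ss$ for the $\infty$-category of pointed spaces, and $\ho\Ss$ for its homotopy category. Limits and colimits in $\Ss$ are thus pointed homotopy limits and colimits. A \emph{wedge of spheres} is a space equivalent to a finite, possibly empty, wedge of spheres of positive dimensions. For a poset $P$, we obtain $P^{\triangleright}$ by adjoining a greatest element $\infty$. Posets are identified with their nerves.
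\end{subsec}

\begin{subsec}\textbf{Organization.}
Section \ref{cop} defines the operations. Sections \ref{ccirc} and \ref{csusp} construct the two kinds of auxiliary diagrams, and Section \ref{creal} combines them to prove Theorem A. Theorem B is proved in Section \ref{cfin}, and Theorem C in Section \ref{ccoh}.
\end{subsec}

\section{Higher homotopy operations}\label{cop}

An operation in the sense of \cite{BM} has a set of values, and it vanishes when the underlying diagram can be rectified. We shall use only the vanishing, so we need not choose among the various descriptions of the values.

\begin{defn}
Let $S$ be a simplicial set. A \emph{coherent diagram} is a map $Z:S\to\Ss$, and $hZ:S\to\ho\Ss$ denotes the underlying homotopy commutative diagram. A \emph{rectification} of $D:S\to\ho\Ss$ is a coherent diagram $F$ with a natural isomorphism $\iota:D\to hF$.
\end{defn}

When $S$ is a category, each coherent diagram is equivalent to a strictly commuting one \cite[Proposition 4.2.4.4]{Lu}, so this is the usual notion.

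\begin{defn}\label{dop}
A \emph{higher homotopy operation} is a functor $W:P\to\ho\Ss$ whose values are wedges of spheres, where $P$ is a poset in which each element has finitely many predecessors. It is \emph{finite} if $P$ is, and its \emph{length} is the supremum of the numbers of elements in the chains of $P$.

A compatible family $x=(x_v\in[W_v,X])_{v\in P}$ extends $W$ to a diagram $P^{\triangleright}\to\ho\Ss$ with value $X$ at $\infty$. The operation \emph{vanishes on $x$} if this diagram has a rectification. Equivalently, for some rectification $F$ of $W$ there is a map $\colim F\to X$ restricting to the classes $x_v$. We write $\llrr{W}(X)$ for the set of such $x$.

A map of $\Pi$-algebras $\varphi:\pi_*X\to\pi_*Y$ is a natural transformation $[-,X]\to[-,Y]$ of functors on wedges of spheres, so it acts on compatible families. It \emph{preserves} $W$ if $\varphi(\llrr{W}(X))\subseteq\llrr{W}(Y)$.
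\end{defn}

For finite $P$, adjoining to $P^{\triangleright}$ a least element with value $\ast$ gives a lattice in the sense of \cite{BJT1}, and does not affect rectifiability. Every map of spaces preserves all operations.

\begin{example}
Let $A\xrightarrow{h}B\xrightarrow{g}C\xrightarrow{x}X$ have null consecutive composites, with $A$, $B$, and $C$ wedges of spheres. Place these maps along a maximal chain of a $3$-cube, with $\ast$ at the other vertices. The resulting operation vanishes on $x$ exactly when $0\in\langle x,g,h\rangle$.
\end{example}

It is easier to glue simplicial sets than posets. Call $S$ \emph{non-singular} if each non-degenerate simplex $\Delta^n\to S$ is injective. Posets are non-singular, and so is the result of gluing non-singular simplicial sets along subcomplexes. For such $S$, let $P_S$ be the poset of non-degenerate simplices, and $\lambda:P_S\to S$ the last vertex map. We recall a standard fact.

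\begin{lemma}\label{lsub}
For any $\infty$-category $\mathcal C$, composition with $\lambda$ identifies $\operatorname{Fun}(S,\mathcal C)$ with the full subcategory of $\operatorname{Fun}(P_S,\mathcal C)$ consisting of the functors which invert $\sigma\leq\tau$ whenever $\sigma$ and $\tau$ have the same last vertex.
\end{lemma}

\begin{proof}
For $S=\Delta^n$, the functor $\lambda$ has the fully faithful right adjoint $i\mapsto\{0,\dots,i\}$, so it is a localization at the arrows it inverts. Attaching $\Delta^n$ to $S$ along $\partial\Delta^n$ attaches $P_{\Delta^n}$ to $P_S$ along $P_{\partial\Delta^n}$. Both categories in the statement therefore turn cell attachments into pullbacks and increasing unions into limits. The claim follows by induction on skeleta.
\end{proof}

Taking $\mathcal C=\Ss$ and $\mathcal C=\ho\Ss$, we see that rectifications of $D:S\to\ho\Ss$ correspond to those of $D\lambda$.

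\section{Diagrams of circles}\label{ccirc}

There is in general no map between two rectifications of the same diagram. We now show that one appears once enough wedges of circles have been adjoined.

\begin{prop}\label{pcirc}
Let $Z:S\to\Ss$ be a coherent diagram of wedges of spheres, with $S$ non-singular. Let $\colim Z\to X$ be a map to a connected CW complex, with components $x_v\in[Z_v,X]$, and let $\varphi:\pi_*X\to\pi_*Y$ be a map of $\Pi$-algebras. Assume either that $\varphi$ preserves all operations, or that $S$ and $X$ are finite and $\varphi$ preserves the finite ones.

Then there are a rectification $(F,\iota)$ of $hZ$, a map of coherent diagrams $\eps:Z\to F$, and a map $g:X\to Y$ with the following properties, where $e_v:=\iota_v^{-1}\eps_v\in[Z_v,Z_v]$:
\begin{enumerate}
\item[(a)] $g$ induces $\varphi$ on $\pi_1$, and each $e_v$ induces the identity on $\pi_1$;
\item[(b)] $g\circ x_v=\varphi(x_v)\circ e_v$ for each vertex $v$ of $S$.
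\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lsub} we may replace $S$ by $P=P_S$, a poset in which each element has finitely many predecessors. Represent $Z$ and its map to $X$ by a strict diagram on $P^{\triangleright}$, with $Z_\infty\simeq X$.

\emph{Step 1: a cellular model.} By induction on $w\in P^{\triangleright}$ we construct regular CW complexes $K_w$, with compatible weak equivalences $K_w\to Z_w$. Let $L_w$ be the strict pointed colimit of the $K_v$ for $v<w$. Factor $L_w\to Z_w$ as an inclusion of regular CW complexes $L_w\subseteq K_w$ followed by a weak equivalence. To do so, attach a collar to $L_w$, subdivide its far end, and attach the mapping cylinder of a simplicial approximation. The complex $K_w$ can be taken finite for $w\in P$, and so can $K:=K_\infty$ if $S$ and $X$ are finite.

Every cell of $K$ other than the base point first appears at a unique $w$, and lies in $K_v$ exactly when $w\leq v$. A diagram with this property is projectively cofibrant, so its strict colimit over any lower set is a homotopy colimit.

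\emph{Step 2: trees.} Again by induction, we choose maximal trees $T_w\subseteq K_w$ with $T_w\cap K_v=T_v$ for $v<w$. The trees $T_v$ $(v<w)$ form a cofibrant diagram of contractible pointed spaces. Their union is thus contractible, and so is a maximal tree of $L_w$. Extend it to a maximal tree $T_w$ of the connected complex $K_w$. Then $T_w\cap K_v$ is a forest containing the maximal tree $T_v$, so it equals $T_v$. Put $T=T_\infty$.

\emph{Step 3: the operation.} Let $C$ be the poset of closed cells of $K$, and for $\sigma\in C$ put $\bar\sigma=\sigma/(\sigma\cap T)\subseteq K/T$. Since $\sigma$ is a ball and $\sigma\cap T$ is a non-empty forest, $\bar\sigma$ is equivalent to a wedge of circles. Order $P^+=C\amalg P$ by adding the relations $\sigma<v$ for $\sigma\subseteq K_v$. The subspaces $\bar\sigma$ and $K_v/T_v$ of $K/T$ form a strict diagram $Z^+$ on $(P^+)^{\triangleright}$, whose restriction to $P^{\triangleright}$ is equivalent to the given one. The diagram $\sigma\mapsto\bar\sigma$ is cofibrant for the same reason as before, so
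\[
\colim_{\sigma\subseteq K_v}\bar\sigma\ \simeq\ K_v/T_v\qquad(v\in P^{\triangleright}).
\]
This says that $Z^+$ is the left Kan extension of its restriction to $C$.

Let $W=hZ^+|_{P^+}$. This is an operation, finite if $S$ and $X$ are, and $Z^+$ provides an element $x\in\llrr{W}(X)$.

\emph{Step 4: comparison.} By hypothesis, the diagram given by $W$ and $\varphi(x)$ has a rectification $(F,\iota)$. Mapping spaces between pointed wedges of circles are homotopy discrete, so the full subcategory of $\Ss$ on these spaces is equivalent to its homotopy category. Hence $\iota|_C$ lifts to an equivalence $Z^+|_C\to F|_C$. By the universal property of the Kan extension, this extends to a map $\eps:Z^+\to F$ of diagrams on $(P^+)^{\triangleright}$. Set $g=\iota_\infty^{-1}\eps_\infty$.

Naturality along $v<\infty$ gives (b) for all $v\in P^+$. For $\sigma\in C$ we have $e_\sigma=\operatorname{Id}$. So $g x_\sigma=\varphi(x_\sigma)$, and $e_v$ fixes the class of $\bar\sigma\to K_v/T_v$ whenever $\sigma<v$. This proves (a), since the edges generate each fundamental group.
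\end{proof}

\section{Suspension squares}\label{csusp}

Proposition \ref{pcirc} says nothing about $e_v$ when $Z_v$ is simply connected. To pass from circles to higher spheres, we must force a rectification to respect suspensions.

\begin{defn}
A \emph{square} is a coherent diagram $Q$ on $[1]\times[1]$. Its \emph{span} is $Q_{01}\leftarrow Q_{00}\to Q_{10}$, and its \emph{comparison map} goes from the pushout of the span to $Q_{11}$. Let $Q^k$ be the pushout square with $Q^k_{00}=S^k$, contractible corners $Q^k_{01}$ and $Q^k_{10}$, and $Q^k_{11}=\Sigma S^k=S^{k+1}$.

If $(F,\iota)$ is a rectification of $hQ^k$, then $\iota$ identifies the comparison map of $F$ with a map $\Sigma S^k\to S^{k+1}$. Its degree is called the \emph{degree} of the rectification.
\end{defn}

Any integer can occur as such a degree. To restrict it we use the following brackets, which go back to Adams \cite[\S 12]{A2}.

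\begin{lemma}\label{lbracket}
For each prime power $q$ there are $a\geq1$ and $\alpha\in\pi^s_{2a-1}$, with $q\alpha=0$, having the following property: if $s\in\Z$, and both $\theta$ and $s\theta$ lie in $\langle\alpha,q,\alpha\rangle$, then $s\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Let $S^0\xrightarrow{i}M\xrightarrow{j}S^1$ be the cofibre sequence of the mod $q$ Moore spectrum. By the periodicity theorem \cite{HS}, for some $a\geq1$ there is a map $v:\Sigma^{2a}M\to M$ inducing an isomorphism in complex $K$-homology. Put $\alpha=jvi$. Then $jv$ is an extension and $vi$ a coextension of $\alpha$, so up to sign $\theta_0=jv^2i$ lies in the bracket.

The complex $e$-invariant is a homomorphism from each odd stem to $\mathbb Q/\Z$. It vanishes on products with classes of positive even degree \cite[\S 3]{A2}, so it is constant on the bracket. It therefore suffices to show that $e(\theta_0)$ has order $q$. This order is the least $t>0$ such that $t$ times the top cell of the cone $C\theta_0=S^1\cup e^{4a+1}$ lifts to an element of $K_1(C\theta_0)$ whose Chern character is concentrated in the top degree.

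The map $u=v^2i:S^{4a}\to M$ is onto on $K_0$, and $K_1M=0$. Hence $K_1(Cu)$ is the subgroup of index $q$ in $K_1(S^{4a+1})$. Since $\theta_0=ju$, there is a cofibre sequence $Cu\to C\theta_0\to S^1$. It shows that $K_1(Cu)$ is a rank one subgroup of $K_1(C\theta_0)$ with torsion-free quotient. As $Cu$ is rationally $S^{4a+1}$, this is precisely the subgroup of elements with Chern character in the top degree. Thus $t=q$.
\end{proof}

These brackets live on spheres of high dimension. A Whitehead product lets us apply them to $Q^k$ for any $k$.

\begin{prop}\label{psusp}
For each $k\geq1$ and prime power $q$, the square $Q^k$ extends to a coherent diagram $G(k,q)$ of wedges of spheres on a finite poset, such that:
\begin{enumerate}
\item[(a)] the map $S^{k+1}=\colim Q^k\to\colim G(k,q)$ has a retraction;
\item[(b)] in each rectification of $hG(k,q)$, the square $Q^k$ has degree $\equiv1\pmod q$.
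\end{enumerate}
\end{prop}

\begin{proof}
Take $a$ and $\alpha$ from Lemma \ref{lbracket}, choose $m>k+8a$, and put $\ell=k+m-1$. The diagram $G(k,q)$ is a zigzag of squares
\[
Q^k\ \longrightarrow\ R\ \longleftarrow\ Q^\ell\ \longrightarrow\ T.
\]
Here $R=Q^k\vee S^m$, with $S^m$ constant, and the first map is the inclusion. The second is obtained by letting $A$ run through the square $Q^{k-1}$ in the natural Whitehead product map $A*S^{m-1}\to\Sigma A\vee S^m$. Its terminal component is $w=\pm[i_{k+1},i_m]$, where $i_{k+1}$ and $i_m$ are the inclusions into $S^{k+1}\vee S^m$.

For the third map, put $b=\ell-2a+1$ and $c=b-2a+1$. By the choice of $m$, the homotopy groups of $S^b$ and $S^c$ used below are stable. Since $q\alpha=0$, there is a square $T$ with span $\ast\leftarrow S^b\xrightarrow{q}S^b$ in which $T_{10}\to T_{11}$ is $\alpha:S^b\to S^c$. For the same reason $\alpha:S^\ell\to S^b$ extends to a map of spans, and thus to a map $Q^\ell\to T$. Let $\theta\in\pi_{\ell+1}S^c$ be its terminal component.

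The colimit of $G(k,q)$ is that of the terminal vertices
\[
S^{k+1}\longrightarrow S^{k+1}\vee S^m\xleftarrow{\ w\ }S^{\ell+1}\xrightarrow{\ \theta\ }S^c.
\]
The projection onto $S^{k+1}$ kills $w$, so together with the zero map on $S^c$ it yields the retraction in (a).

For (b), fix a rectification, and let $s$ and $s'$ be the degrees of $Q^k$ and $Q^\ell$ in it. A span is indexed by a free category, so we can identify each of the four rectified spans with the original one, compatibly with $\iota$. The maps between these spans then have the original homotopy classes at the vertices, but possibly different homotopies along the edges.

\emph{We have $s=s'$.} A map from the span $\ast\leftarrow S^j\to\ast$ to the span $S^m\leftarrow S^k\vee S^m\to S^m$ of $R$ consists of a map $S^j\to S^k\vee S^m$ and two null-homotopies of its projection to $S^m$. Changing these null-homotopies alters the induced class in $\pi_{j+1}(S^{k+1}\vee S^m)$ by an element of $\pi_{j+1}S^m$. This group is zero for $j=k$. Hence in the rectification the two maps of pushouts are $i_{k+1}$ and $w+i_m\gamma$, for some $\gamma\in\pi_{\ell+1}S^m$.

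Let $f$ be the comparison map of the rectified square $R$, a self-map of $S^{k+1}\vee S^m$. Restriction to a corner gives $fi_m=i_m$. Naturality of comparison maps gives
\[
f\circ i_{k+1}=s\,i_{k+1}\qquad\text{and}\qquad f\circ(w+i_m\gamma)=s'w .
\]
By bilinearity of the Whitehead product, $sw+i_m\gamma=s'w$. Projecting to $S^m$ shows that $\gamma=0$. Since $w$ has infinite order, $s=s'$.

\emph{We have $s'\equiv1\pmod q$.} The pushout of the span of $T$ is the Moore space $S^b\cup_qe^{b+1}$. In any rectification, the map of pushouts $\Sigma S^\ell\to S^b\cup_qe^{b+1}$ is a coextension of $\alpha$, and the comparison map of $T$ is an extension of $\alpha$. Their composite therefore lies in $\langle\alpha,q,\alpha\rangle$, up to a sign depending only on conventions. By naturality this composite is $s'\theta$, while for the original diagram it is $\theta$. Now apply Lemma \ref{lbracket}.
\end{proof}

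\section{Realizing maps of $\Pi$-algebras}\label{creal}

We now join each homotopy class to a circle by a chain of suspension squares.

\begin{thm}\label{treal}
Let $X$ be a connected CW complex and $\varphi:\pi_*X\to\pi_*Y$ a map of $\Pi$-algebras. Let $(x_i\in\pi_{n_i}X)_{i\in I}$ be a family of classes with $n_i\geq2$, and $\mathcal Q$ a set of prime powers. Assume either that $\varphi$ preserves all operations, or that $X$, $I$, and $\mathcal Q$ are finite and $\varphi$ preserves the finite ones.

Then there is a map $g:X\to Y$ which induces $\varphi$ on $\pi_1$ and satisfies $g_*x_i=d_i\,\varphi(x_i)$, where the integers $d_i$ are congruent to $1$ modulo every $q\in\mathcal Q$.
\end{thm}

\begin{proof}
For each $i$, take squares $Q^1,\dots,Q^{n_i-1}$, and identify the terminal vertex of each with the initial vertex of the next. The colimit of this chain is its last vertex $S^{n_i}$, which we map to $X$ by $x_i$. For each $k<n_i$ and each $q\in\mathcal Q$, glue on a copy of $G(k,q)$ along $Q^k$. By Proposition \ref{psusp}(a), the map to $X$ extends over the colimit of the enlarged diagram. Let $Z:S\to\Ss$ be the disjoint union of these diagrams over all $i$. The simplicial set $S$ is non-singular, and it is finite if $I$ and $\mathcal Q$ are.

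Take $F$, $\eps$, and $g$ from Proposition \ref{pcirc}, and fix $i$. Let $\delta_k$ be the degree of $e_v$ at the vertex $S^k$ of the $i$-th chain, and let $s_k$ be the degree of its square $Q^k$ in $F$. Since $\eps$ is a map of coherent diagrams, it commutes with comparison maps, so $\delta_{k+1}=s_k\delta_k$. We have $\delta_1=1$ by Proposition \ref{pcirc}(a), and $s_k\equiv1$ modulo each $q\in\mathcal Q$ by Proposition \ref{psusp}(b). Thus $d_i:=\delta_{n_i}$ satisfies the congruences, and $g_*x_i=d_i\varphi(x_i)$ by Proposition \ref{pcirc}(b).
\end{proof}

\begin{proof}[Proof of Theorem A]
Maps of spaces preserve all operations. For the converse, apply Theorem \ref{treal} to all elements of $\pi_{\geq2}X$ and all prime powers. Then every $d_i$ equals $1$, so $g_*=\varphi$.
\end{proof}

\section{Finite operations}\label{cfin}

With finite operations, Theorem \ref{treal} realizes $\varphi$ modulo any given integer. We shall pass to a profinite limit, and then descend to the integers one Postnikov stage at a time. Note that a space of finite type, and each of its Postnikov sections, has a model with finite skeleta.

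\begin{subsec}\textbf{Completion.}\label{scomp}
Let $B$ be a Postnikov section of a space of finite type, and $\wh B$ the fibrewise profinite completion of $B\to K(\pi_1B,1)$. We use the following standard properties (see \cite{BK} and \cite{Su}).

The space $\wh B$ is the limit of a tower of Postnikov sections $B^{(j)}$ with fundamental group $\pi_1B$ and finite higher homotopy groups. We have $\pi_k\wh B=\wh{\pi_kB}$ for $k\geq2$, and completion commutes with Postnikov sections. If $A$ is a $\pi_1B$-module which is finitely generated over $\Z$, then $H^k(\wh B;\wh A)=H^k(B;\wh A)$ is the completion of the finitely generated group $H^k(B;A)$.

Let $B'$ be another such space, and consider only maps inducing a fixed isomorphism on $\pi_1$. Then $[\wh{B'},\wh B]=[B',\wh B]=\lim_j[B',B^{(j)}]$ is a profinite set. Composition is continuous, as are the actions on homotopy groups and on $H^k(-;\wh A)$.
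\end{subsec}

\begin{lemma}\label{lnil}
Let $U\to\wh U$ be a homomorphism with dense image in a profinite group. Suppose $U$ acts nilpotently on a finitely generated abelian group $H$, and the action extends to a continuous action of $\wh U$ on $\wh H$. Then for $a,b\in H$, the set $\{u\in U: ua=b\}$ has dense image in $\{u\in\wh U:ua=b\}$. In particular, the first set is non-empty if the second is.
\end{lemma}

\begin{proof}
We use induction on the length of a filtration of $H$ with trivial action on the quotients, the case $H=0$ being clear. Let $H'$ be its smallest non-zero term, and assume the second set is non-empty. By the inductive hypothesis for $H/H'$, after translating $a$ by an element of $U$ we may assume $b-a\in H'$. Moreover, the stabilizer $U'\subseteq U$ of $a$ modulo $H'$ has dense image in the corresponding stabilizer $\wh U'\subseteq\wh U$.

By density, $\wh U$ acts trivially on $\wh{H'}$. Hence $\chi(u)=ua-a$ is a continuous homomorphism $\wh U'\to\wh{H'}$. Its image is $\wh J$, where $J=\chi(U')\subseteq H'$. So $b-a\in\wh J\cap H'=J$, and after a further translation we may assume $a=b$.

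Let $N$ be the closure in $\wh U'$ of the image of $\ker(\chi|_{U'})$. It is a normal subgroup, and the dense map $J\to\wh U'/N$ extends to a surjection $\wh J\to\wh U'/N$. The composite of this surjection with $\chi$ is the identity of $\wh J$. Thus $N=\ker\chi$, as required.
\end{proof}

Fix $X$ of finite type. Let $U_k$ and $\wh U_k$ be the groups of homotopy classes of self-equivalences of $P_kX$ and $\wh{P_kX}$, respectively, which induce the identity on all homotopy groups. By \S\ref{scomp}, $\wh U_k$ is profinite. Induction on $k$, using the Serre spectral sequence of $P_kX\to P_{k-1}X$, shows that $U_k$ acts nilpotently on each cohomology group of $P_kX$ with local coefficients. For nilpotent spaces, a more precise $p$-complete form of the next lemma is due to M{\o}ller \cite{Mo}.

\begin{lemma}\label{ldense}
The image of $U_k$ is dense in $\wh U_k$.
\end{lemma}

\begin{proof}
Both groups are trivial for $k=1$. Put $A=\pi_{k+1}X$, and let $\kappa\in H^{k+2}(P_kX;A)$ be the $k$-invariant. An element of $U_k$ lifts to $U_{k+1}$ exactly when it fixes $\kappa$, and two lifts differ by a translation along the fibres. This gives the exact sequence
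\[
H^{k+1}(P_kX;A)\longrightarrow U_{k+1}\longrightarrow\operatorname{Stab}_{U_k}(\kappa)\longrightarrow1 .
\]
It maps to the corresponding sequence for the completions. The maps in the latter are continuous; for the first one, this is because the effect of a translation on a map to $B^{(j)}$, where $B=P_{k+1}X$, depends only on its class with coefficients in the finite group $\pi_{k+1}B^{(j)}$.

The left-hand term is dense in its completed counterpart by \S\ref{scomp}. So is the right-hand term, by induction and Lemma \ref{lnil}. The closure of the image of $U_{k+1}$ therefore contains the kernel of $\wh U_{k+1}\to\operatorname{Stab}_{\wh U_k}(\kappa)$, and by compactness it maps onto this stabilizer. Hence it is all of $\wh U_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $\varphi$ preserves all finite operations, and fix $n$. Its composite with the inclusion of a finite $(n+1)$-skeleton of $X$ preserves them too. Apply Theorem \ref{treal} to this skeleton, to finitely many generators of $\pi_2X,\dots,\pi_nX$, and to the prime powers dividing $N!$. We obtain maps $g_N:P_nX\to P_nY$ which induce $\varphi$ on $\pi_1$, and agree with $\varphi$ modulo $N!$ on the higher homotopy groups. Any accumulation point of the $g_N$ in the compact set $[\wh{P_nX},\wh{P_nY}]$ is an equivalence $\wh g$ inducing the completion of $\varphi$.

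We now construct equivalences $f:P_kX\to P_kY$ inducing $\varphi$, by induction on $k\leq n$. The case $k=1$ is clear. Given $f$ with $k<n$, use $\varphi$ to identify $\pi_{k+1}Y$ with $A=\pi_{k+1}X$. The $k$-invariants then give two elements $\kappa_X$ and $f^*\kappa_Y$ of $H=H^{k+2}(P_kX;A)$. Since $P_k\wh g$ lifts to the next stage, the element $\wh f^{-1}\circ P_k\wh g$ of $\wh U_k$ pulls $f^*\kappa_Y$ back to $\kappa_X$ in $\wh H$. By Lemmas \ref{lnil} and \ref{ldense}, some $u\in U_k$ does the same in $H$. Then $fu$ lifts to an equivalence $P_{k+1}X\to P_{k+1}Y$ inducing $\varphi$.

Conversely, suppose $\varphi$ is realized on all Postnikov sections. Let $W$ be finite, and let $x\in\llrr{W}(X)$ come from a map $\colim F\to X$. The source is equivalent to a finite complex. Choose $n$ larger than its dimension and those of all $W_v$. Then $\colim F\to P_nX\simeq P_nY$ lifts to $Y$, and the lift restricts to the classes $\varphi(x_v)$. So $\varphi(x)\in\llrr{W}(Y)$.

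Finally, if $X$ and $Y$ are finite complexes of dimension less than $n$, an equivalence $P_nX\simeq P_nY$ lifts to a map $X\to Y$. This is an equivalence by Whitehead's theorem.
\end{proof}

The lengths of the operations in Theorem B cannot be bounded independently of $X$:

\begin{prop}\label{porder}
For each $r\geq2$ there are simply connected closed manifolds $M_d$ $(d\geq1)$, no two of them homotopy equivalent, and isomorphisms of $\Pi$-algebras $\pi_*M_d\cong\pi_*M_{d'}$ which preserve all operations of length at most $r$.
\end{prop}

\begin{proof}
Choose an even $t\geq r+2$. Let $B=(S^3)^t$, and let $c:B\to S^{3t}$ be the projection to the smash product. Let $M_d\to B$ be the pullback along $c$ of a linear $S^{3t-1}$-bundle over $S^{3t}$ with Euler number $2d$. The Gysin sequence gives $H^{3t}(M_d;\Z)=\Z/2d$.

Let $G_j\to B$ be the Ganea fibrations \cite{CLOT}. Recall that $G_j$ has Lusternik--Schnirelmann category at most $j$, that any map to $B$ from a complex of category at most $j$ lifts to $G_j$, and that $G_j\to G_{j+1}$ is null on fibres. The composite $G_{r+1}\to B\to S^{3t}$ factors through the $t$-fold reduced diagonal of $G_{r+1}$, so it is null. We may thus trivialize $M_d$ over $G_{r+1}$. This identifies the pullbacks of $G_r\to G_{r+1}$ to $M_d$ with the map $N_r\to N_{r+1}$, where $N_j=G_j\times S^{3t-1}$.

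The map $\pi_*N_r\to\pi_*M_d$ is onto. Its kernel comes from the fibre, so it equals the kernel of $\pi_*N_r\to\pi_*N_{r+1}$, which does not depend on $d$. This gives the isomorphisms.

If $F$ rectifies an operation $W$ of length at most $r$, the skeletal filtration builds $\colim F$ from a (possibly infinite) wedge of spheres by at most $r-1$ cone attachments. So $\colim F$ has category at most $r$, and every map from it to $M_d$ lifts to $N_r$. Hence $\llrr{W}(M_d)$ is the image of $\llrr{W}(N_r)$ for every $d$.
\end{proof}

\begin{remark}\label{rtoda}
The same isomorphisms preserve the vanishing of long Toda brackets of every length, understood as in \cite{BBS} as the obstructions to rectifying a chain complex $W_n\to\dots\to W_0\to X$ with each $W_i$ a wedge of spheres. Indeed, once the spherical part is rectified and made cofibrant, it remains to extend $W_0\to X$ over the mapping cone of $\operatorname{Cok}(W_2\to W_1)\to W_0$. This cone has category at most $2$. Thus the more general lattices of \cite{BM} are needed.
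\end{remark}

\section{Higher cohomology operations}\label{ccoh}

Fix a prime $p$. Cohomology is taken with coefficients in $\Fp$, and $E_n=K(\Fp,n)$ has fundamental class $z_n$. By a \emph{GEM} we mean a space equivalent to a finite, possibly empty, product of spaces $E_n$ with $n\geq0$. The discrete space $E_0$ will play the part of the circle.

\begin{defn}\label{dcoh}
A \emph{finite higher cohomology operation} consists of a finite poset $P$, an upper set $V\subseteq P$, and a functor $W:P\to\ho\Ss$ whose values are GEMs. A compatible family $x=(x_v\in[X,W_v])_{v\in V}$ extends $W$ over a new minimal element, with value $X$, lying below the elements of $V$. The operation \emph{vanishes on $x$} if this diagram has a rectification. For connected spaces, maps of unstable algebras act on compatible families, and preservation is defined as before.
\end{defn}

By Lemma \ref{lsub}, we may use instead any finite non-singular simplicial set, with $X$ at the vertex of a cone on a subcomplex.

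\begin{subsec}\textbf{Loop squares.}\label{sloop}
Let $L^n$ be the pullback square with $L^n_{00}=E_n$, contractible corners, and $L^n_{11}=E_{n+1}$. The comparison map of $L^0$ is a non-zero class $\xi\in H^1(\Sigma E_0)$.

In place of Lemma \ref{lbracket} we use the factorization of $Sq^{16}$ by secondary operations \cite[\S 4.6]{A1}, and that of $P^p$ for odd $p$ \cite{Li}. In terms of Toda brackets these say the following. For $m$ large there are maps of GEMs
\[
E_m\xrightarrow{\ f_1\ }B\xrightarrow{\ f_2\ }C\xrightarrow{\ f_3\ }E_{n+1},
\]
given by stable operations, with $f_2f_1=0$ and $f_3f_2=0$, such that all elements of $\langle f_3,f_2,f_1\rangle\subseteq[E_m,E_n]$ are congruent modulo decomposable operations to one fixed non-zero multiple of $Sq^{16}$, respectively $P^p$. For this $n$, define $G$ to be a zigzag of squares
\[
L^0\ \longrightarrow\ L^0\times E_n\ \longrightarrow\ L^n\ \longleftarrow\ T .
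\]
The first map is the inclusion. The second has as terminal component the cup product $E_1\times E_n\to E_{n+1}$. The square $T$ has span $\ast\leftarrow E_m\xrightarrow{f_1}B$ and last map $f_2$, and $T\to L^n$ has terminal component $f_3$. Both maps to $L^n$ exist because $L^n$ is a pullback and the terminal components are null on the corners.
\end{subsec}

\begin{lemma}\label{lloop}
If the comparison map of $L^0$ in a rectification of $hG$ is $d\xi$, with $d\in\Fp$, then $d=1$.
\end{lemma}

\begin{proof}
Identify the rectified spans with the original ones. The comparison map of $L^n$ is then $s\cdot\Sigma z_n$ for some $s\in\Fp$. Let $\theta\in[E_m,E_n]$ be the initial component of $T\to L^n$. As in Proposition \ref{psusp}, both $\theta$ and $s\theta$ lie in $\langle f_3,f_2,f_1\rangle$, up to a common sign. Hence $s=1$.

The first two maps of spans are determined by their homotopy classes at the vertices. For the first this holds because null-homotopies of $E_0\to E_n$ are unique up to homotopy, and for the second because the corners of $L^n$ are contractible. So the maps of pushouts
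\[
\Sigma E_0\longrightarrow(\Sigma E_0)\times E_n\xrightarrow{\ \mu\ }\Sigma E_n
\]
are the same in the rectification as in $G$, where $\mu^*\Sigma z_n=\xi z_n\neq0$. The rectified comparison map $(\Sigma E_0)\times E_n\to E_1\times E_n$ has components $d\xi$ and $z_n$, as one sees by restricting to the two factors. Naturality gives $s\,\xi z_n=d\,\xi z_n$, so $d=s=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $\varphi$ is induced by a map $X\to Y^\wedge_p$. If an operation $W$ vanishes on a family $y$ for $Y$, there is a rectification $F$ of $W$ and a map $Y\to\lim_VF$ with components $y_v$. The base point component of this limit has finitely many non-trivial homotopy groups, all finite $p$-groups. So the map extends over $Y^\wedge_p$, and $W$ vanishes on $\varphi(y)$.

Now suppose $\varphi$ preserves all finite operations. Let $R^{\bullet+1}Y$ be the Bousfield--Kan resolution for $R=\Fp$ \cite{BK}. Then $Y^\wedge_p=\lim_tY_t$, where $Y_t=\operatorname{Tot}_tP_t(R^{\bullet+1}Y)$. It suffices to find, for each $t$, a map $X\to Y_t$ whose projection to $P_tRY$ is the image under $\varphi$ of the canonical class $Y\to P_tRY$. Indeed, the sets $[X,Y_t]$ are finite, so such maps can then be chosen compatibly. The resulting map $X\to Y^\wedge_p$ induces $\varphi$, since every class in $H^*Y^\wedge_p=H^*Y$ comes from some $P_tRY$.

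The space $Y_t$ is the limit of a diagram of GEMs on the poset $S_0$ of non-empty subsets of $\{0,\dots,t\}$, one of whose vertices is $P_tRY$. The map $Y\to Y_t$ gives a cone $y$ on this diagram. Enlarge the diagram to $Z:S\to\Ss$ by adjoining:
\begin{enumerate}
\item[(i)] vertices $E_0,E_1,\dots,E_t$, and an edge for each projection of a vertex of $S_0$ onto one of its factors;
\item[(ii)] for $2\leq j\leq t$, a vertex $(E_1)^j$, with its projections to $E_1$ and the cup product map to $E_j$;
\item[(iii)] the diagram $G$, glued along the vertices $E_0$ and $E_1$ of $L^0$.
\end{enumerate}

We now imitate Proposition \ref{pcirc}. Pull $Z$ back to $P=P_S$, and choose $N$ so that its values are $N$-types. As in Step 1 there, construct a cofibrant diagram of finite regular CW complexes $K_v$, with natural maps $K_v\to Z_v$ inducing equivalences $P_NK_v\simeq Z_v$. Let $C$ be the poset of closed cells of their union, and order $P^+=C\amalg P$ as before. This time put $\bar\sigma=\sigma\cup\{\ast\}$, which is equivalent to a point or to $S^0$. Again $K_v\simeq\colim_{\sigma\subseteq K_v}\bar\sigma$. Choose maps $S^0\to E_0\to S^0$ with composite the identity. Extend $Z$ to a diagram $Z^+$ of GEMs on $P^+$ by setting $Z^+_\sigma=E_0\wedge\bar\sigma$, mapped to $Z_v$ through $\bar\sigma$.

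The diagram $hZ^+$, with the cone $y$ on the subcomplex $P_{S_0}$, is rectifiable. By hypothesis, the same diagram with the cone $\varphi(y)$ has a rectification $(F,\iota)$. The values on $C$ are homotopy discrete, and so are the mapping spaces between them, so $\iota|_C$ lifts to an equivalence $Z^+|_C\to F|_C$. Precompose it with $\bar\sigma\to E_0\wedge\bar\sigma$ and take the left Kan extension. We get a map of diagrams $K\to F$ on $P$. Since the values of $F$ are $N$-types, it factors through a map $\eps:Z\to F$, which descends to $S$ by Lemma \ref{lsub}. Each $e_v=\iota_v^{-1}\eps_v$ fixes the classes $\bar\sigma\to Z_v$, so it is the identity on $\pi_0$.

In particular $e_v$ is the identity at the vertex $E_0$. At $E_1$ it is multiplication by some $d\in\Fp$. By naturality of $\eps$, the comparison map of $L^0$ in $F$ is $d\xi$, so $d=1$ by Lemma \ref{lloop}. The edges in (ii) now show that $e_v$ is the identity at $(E_1)^j$, and then at $E_j$, because the cup product class is non-zero. The edges in (i) show that it is the identity at every vertex of $S_0$.

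Thus $\eps$ restricts on $S_0$ to an equivalence lifting $\iota$. The rectified cone therefore gives a map $X\to\lim_{S_0}F\simeq\lim_{S_0}Z=Y_t$ with components $\varphi(y_v)$, as required.
\end{proof}

\end{document}
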